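# Two-periodic limits of the Toda hierarchy and elliptic dynamical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** At zero dispersion, hierarchies of the Pfaff type carry an elliptic dynamical curve, whereas the curve of the Toda hierarchy is rational. We show that the elliptic curve does not need a Pfaffian constraint. We restrict a tau-function of the $N$-component Toda hierarchy to the antidiagonal flows and allow different amplitudes on even and odd sites. Let $\ell$ be their squared ratio. If $\ell^2\neq1$, the $F$-function solves the whole $N$-component dispersionless DKP hierarchy. The Pfaff case is the end point $\ell=0$, and the usual Toda limit lies at $\ell=1$. For the constrained Toda hierarchy of type C we obtain an elliptic limit whose Jacobi modulus equals $\ell$. For $N=1$ the remaining case $\ell^2=1$ is classified as well.

## 1 Introduction

### 1.1 Type A versus Pfaff type

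Takasaki found an elliptic curve in the dispersionless Pfaff hierarchies [2]. It was uniformized in [3] and, for several components, in [4]. Savchenko and Zabrodin [1] call it the dynamical curve and arrive at the following picture. Hierarchies of type A have rational curves. The $N$-component dispersionless DKP hierarchy (dDKP) has an elliptic one and reduces to a single theta-functional equation. They ask whether a continuous parameter connects the two classes, and how to treat type C, where the equations for the tau-function are quartic.

Later work keeps this division. The Yang–Baxter formulation of [5] concerns the Pfaff type. The known limit of the constrained Toda hierarchy of type C (C-Toda, [6]) is rational [7, 8].

We show that different asymptotics on even and odd sites already force the dDKP equations, for an arbitrary Toda tau-function.

Several ingredients are known. Separate asymptotics on two sublattices appear in version II of the large BKP limit in [1], and period-two oscillations of the Toda chain are classical [9]. The Pfaff lattice was embedded in the Toda lattice in [10]. The relation among principal minors of a symmetric matrix is Kashaev's equation [11, 12], whose elliptic parametrization is familiar from the Ising model and spherical trigonometry. Comparing matrices through cyclic products is standard [13], and equation (2.3) below is a two-valued group law in the sense of Buchstaber [14].

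### 1.2 Main results

The independent variables are $T=({\bf n},{\bf t})$, with $n_\alpha\in\mathbb Z$, $t_{\alpha,j}\in\mathbb C$, $\alpha=1,\dots,N$, $j\ge1$. Put $|{\bf n}|=\sum n_\alpha$. The slow variables are ${\bf T}=\hbar T$, and $t_{\alpha,0}=\hbar n_\alpha$.

A *point* is a pair $a=(\alpha,z_a)$, where $z_a$ lies in a disc $U_\alpha$ centred at $\infty$. Let $U$ be the disjoint union of the discs. For $a\in U_\alpha$, $b\in U_\beta$ put

$$
E(a,b)=\begin{cases}z_a^{-1}-z_b^{-1},&\alpha=\beta,\\ \operatorname{sign}(\alpha-\beta),&\alpha\ne\beta,\end{cases}
\qquad
\nabla(a)=\partial_{t_{\alpha,0}}+\sum_{j\ge1}\frac{z_a^{-j}}{j}\,\partial_{t_{\alpha,j}},
$$

$$
g(a,b)=E(a,b)\,e^{\nabla(a)\nabla(b)F},\qquad x_{ab}=g(a,b)^2 .
$$

We assume that $\nabla(a)\nabla(b)F$ is holomorphic on $U\times U$. The dDKP hierarchy consists of the equations

$$
\sum_{s}\frac{\prod_j g(a_s,b_j)}{\prod_{i\ne s}g(a_s,a_i)}+\sum_{s}\frac{\prod_i g(b_s,a_i)}{\prod_{j\ne s}g(b_s,b_j)}=0 \tag{1.1}
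$$

for all collections of distinct points $a_i,b_j$ whose total number is even.

Let $\tau(T)$ be a Toda tau-function restricted to the antidiagonal $\bar{\bf n}=-{\bf n}$, $\bar{\bf t}=-{\bf t}$. We study asymptotics of the form

$$
\tau({\bf T}/\hbar)\sim A_\pm({\bf T})\exp\bigl(2\hbar^{-2}F({\bf T})+\hbar^{-1}F_1({\bf T})\bigr),\qquad \ell=(A_-/A_+)^2, \tag{1.2}
$$

where $+$ and $-$ refer to even and odd $|{\bf n}|$. The precise meaning is given in Definition 3.1.

Only $x_{ab}$ is determined by the limit. Hence $F$ is defined up to a term $\frac{i\pi}{2}\sum m_{\alpha\beta}t_{\alpha,0}t_{\beta,0}$ with a symmetric integer matrix $m$, which changes the signs of $g$. The statements below refer to a suitable choice of this term.

**Theorem 1.1.** *Let a family of tau-functions of the $N$-component Toda hierarchy have a two-periodic limit with $\ell^2\ne1$. Then $F$ satisfies all equations (1.1). The curve is determined by a number $\kappa=\kappa({\bf T})$. If $\kappa\ne\pm2$, there are holomorphic functions $u_\alpha$ on $U_\alpha$ such that*

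$$
E(a,b)\,e^{\nabla(a)\nabla(b)F}=\frac{\theta_1(u_\alpha(z_a)-u_\beta(z_b)\,|\,\omega)}{\theta_4(u_\alpha(z_a)-u_\beta(z_b)\,|\,\omega)},
\qquad \kappa=k+k^{-1},\quad k=\frac{\theta_2^2(0|\omega)}{\theta_3^2(0|\omega)}. \tag{1.3}
$$

*If $\kappa=\pm2$, then $g$ is one of the degenerations listed in Proposition 2.1.*

Equation (1.3) is the main equation of [1], where it is derived for Pfaffian tau-functions. In the embedding of [10] those have $A_-=0$, that is, $\ell=0$. Theorem 1.1 extends the result from this one value to every $\ell\ne\pm1$ and removes the constraint on the tau-function.

**Theorem 1.2.** *For a Toda tau-function with symmetric kernel (3.2), in particular for the C-Toda hierarchy, the same conclusion holds for every $\ell\ne0$, and $\kappa=\ell+\ell^{-1}$. Thus one can take $k=\ell$.*

**Theorem 1.3.** *Let $N=1$ and $\ell^2=1$. Then either $F$ satisfies (1.1), or there are functions $r,s$ such that*

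$$
\ell\,x_{ab}=\frac{(r_a-r_b)(s_a-s_b)}{(1-r_as_b)(1-r_bs_a)} . \tag{1.4}
$$

Formula (1.4) is the restriction to the antidiagonal of the rational Toda limit of [1, Section 4.2]. As in [1], the existence of the limit is a hypothesis. Section 6 gives examples.

### 1.3 Organization of the paper

Section 2 reduces dDKP to the constancy of one function of three points. Section 3 defines the limit of the Toda hierarchy. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5. Section 6 contains examples and Section 7 the conclusion.

## 2 The dDKP hierarchy and the modulus of a triangle

### 2.1 The modulus

For three points put $x_{abc}=x_{ab}x_{bc}x_{ac}$ and

$$
\phi_{abc}=x_{ab}+x_{bc}+x_{ac}-x_{abc},\qquad
\kappa_{abc}=\frac{4(x_{ab}x_{bc}+x_{bc}x_{ac}+x_{ab}x_{ac})-\phi_{abc}^2}{4x_{abc}} . \tag{2.1}
$$

The function $\kappa_{abc}$ is symmetric. Expanding the brackets gives, for any $\lambda\neq 0$,

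$$
(2\lambda-\phi_{abc})^2-\frac4\lambda(\lambda-x_{ab})(\lambda-x_{bc})(\lambda-x_{ac})=4x_{abc}\bigl(\lambda+\lambda^{-1}-\kappa_{abc}\bigr). \tag{2.2}
$$

With $p=x_{ab}$, $q=x_{ac}$, $r=x_{bc}$, the equality $\kappa_{abc}=\kappa$ reads

$$
(1-pq)^2r^2-2\bigl[(p+q)(1+pq)-2\kappa pq\bigr]r+(p-q)^2=0. \tag{2.3}
$$

Let $G(v)$ be the odd meromorphic function with $G'^2=1-\kappa G^2+G^4$ and $G'(0)=1$, and put $f=G^2$.

- For $\kappa=2$, $G=\tanh v$. For $\kappa=-2$, $G=\tan v$.
- Otherwise $G=\theta_1(u)/\theta_4(u)$, where $v=\pi\theta_2(0)\theta_3(0)u$ and $\omega$ is as in (1.3).

Euler's addition formula is

$$
G(v\pm v')=\frac{G(v)G'(v')\pm G(v')G'(v)}{1-G(v)^2G(v')^2}.
$$

It shows that for $p=f(v)$, $q=f(v')$ the roots of (2.3) are $r=f(v\pm v')$.

### 2.2 Uniformization

**Lemma 2.1.** *Suppose that $\kappa_{aa'b}=\kappa_\alpha$ is constant for $a,a'\in U_\alpha$, $b\in U$, and every $\alpha$. Then all $\kappa_\alpha$ have the same value $\kappa$, and each disc has a local coordinate $v$ with $x_{aa'}=f(v_a-v_{a'})$. On $U_\alpha\times U_\beta$ with $\alpha\ne\beta$, either $x_{ab}\equiv\kappa/2=\pm1$, or $x_{ab}=f(v_a\mp v_b+\mathrm{const})$.*

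*Proof.* Define $v$ by $dv=e^{\nabla(a)\nabla(a)F}d(z_a^{-1})$, so that $x_{aa'}\sim(v_a-v_{a'})^2$ as $a'\to a$. Put $p=x_{ab}$, $q=x_{a'b}$, $r=x_{aa'}$ in (2.3), divide by $r$, and let $a'\to a$. This gives

$$
(\partial x_{ab}/\partial v_a)^2=4x_{ab}(1-\kappa_\alpha x_{ab}+x_{ab}^2). \tag{2.4}
$$

The non-constant solutions of (2.4) are the translates of $f_\alpha$, the function $f$ for $\kappa=\kappa_\alpha$. For $b\in U_\alpha$ the solution vanishes at $a=b$, so it is $f_\alpha(v_a-v_b)$.

Let $\beta\ne\alpha$. If $x_{ab}\equiv p$ is constant, (2.3) becomes
$$(1-p^2)^2r^2=4p(1-\kappa_\alpha p+p^2)r$$
with $r$ non-constant and $p\neq0$. Hence $p=\pm1$ and $\kappa_\alpha=2p$. Likewise $\kappa_\beta=2p$.

If $x_{ab}$ is not constant, it depends on $a$, since otherwise (2.4) would confine it to finitely many values. Thus $x_{ab}=f_\alpha(v_a-w(v_b))$ near a generic pair of points. Equation (2.4) in the variable $b$ gives
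$$w'^2(1-\kappa_\alpha x+x^2)=1-\kappa_\beta x+x^2,$$
where $x$ varies at fixed $b$. Therefore $w'^2=1$ and $\kappa_\alpha=\kappa_\beta$. The formula for $x_{ab}$ extends by analytic continuation. ∎

**Proposition 2.1.** *Suppose that $\kappa_{abc}=\kappa$ for all triples of points. Then $F$ satisfies (1.1). The components split into classes, and $g(a,b)=G(v_a-v_b)$ inside each class. There can be several classes only if $\kappa=\pm2$, and then $g=\pm\sqrt{\kappa/2}$ between different classes.*

*Proof.* Write $\alpha\sim\beta$ if $x_{ab}$ is not constant on $U_\alpha\times U_\beta$. Fix $\alpha$. For each $\beta\sim\alpha$, adjust the sign and origin of $v$ on $U_\beta$ so that $x_{ab}=f(v_a-v_b)$.

If also $c\in U_\gamma$ with $\gamma\sim\alpha$, then (2.3) shows that $x_{bc}$ equals $f(v_b-v_c)$ or $f(2v_a-v_b-v_c)$. The second expression depends on $a$, so the first holds. Hence $\sim$ is an equivalence relation, and $x_{bc}=f(v_b-v_c)$ inside each class. Lemma 2.1 gives $x$ between classes. The signs of $g$ on the products $U_\alpha\times U_\beta$ are at our disposal through the matrix $m$.

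For $\kappa\ne\pm2$, the function $g=G(v_a-v_b)$ satisfies (1.1), because the left-hand side is proportional to the sum of residues of an elliptic function [1, Sections 5.2.2 and 6.1.2]. By continuity in $\kappa$ it also satisfies (1.1) for $\kappa=\pm2$.

If there are several classes, add $jM$ to $v$ on the $j$-th class. Let $M\to+\infty$ for $\kappa=2$ and $M\to+i\infty$ for $\kappa=-2$. The limit is the required $g$, and (1.1) is preserved. ∎

## 3 The Toda hierarchy on the antidiagonal

### 3.1 The kernel

The $N$-component Toda hierarchy is the $2N$-component KP hierarchy [1, Section 4.1]. Denote its tau-function by $\mathcal T$, and let $\bar a=(N+\alpha,z_a)$. The shift $[a]$ increases $n_\alpha$ by $1$ and $t_{\alpha,j}$ by $z_a^{-j}/j$.

We use only the three-term Hirota–Miwa equation [1, Section 3.1]:

$$
E_{12}E_{34}\mathcal T_{12}\mathcal T_{34}-E_{13}E_{24}\mathcal T_{13}\mathcal T_{24}+E_{14}E_{23}\mathcal T_{14}\mathcal T_{23}=0 . \tag{3.1}
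$$

Here $p_1,\dots,p_4$ are barred or unbarred points, $E_{ij}=E(p_i,p_j)$, and $\mathcal T_{ij}=\mathcal T(\Xi+[p_i]+[p_j])$ for a base point $\Xi$.

Identify $T=({\bf n},{\bf t})$ with $({\bf n},-{\bf n};{\bf t},-{\bf t})$, and write $T+a$ for $T+[a]-[\bar a]$. Put

$$
\tau(T)=(-1)^{|{\bf n}|(|{\bf n}|-1)/2}\,\mathcal T(T),\qquad
K_T(a,b)=(-1)^{|{\bf n}|}\,\frac{\mathcal T(T+[a]-[\bar b])}{\mathcal T(T)} . \tag{3.2}
$$

Then $K_T(a,a)=\tau(T+a)/\tau(T)$. Take the points $a,c,\bar b,\bar c$ and $\Xi=T-[\bar b]-[\bar c]$ in (3.1). The result is

$$
E(a,c)E(b,c)\,K_{T+c}(a,b)=K_T(a,b)-\frac{K_T(a,c)K_T(c,b)}{K_T(c,c)} . \tag{3.3}
$$

So a shift along the antidiagonal acts on the kernel as a Schur complement.

We write $K\simeq K'$ if $K'(a,b)=r(a)K(a,b)s(b)$. With $K_{ab}=K(a,b)$, the following quantities are invariant under this equivalence:

$$
P_{ab}=\frac{K_{ab}K_{ba}}{K_{aa}K_{bb}},\qquad
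X_{abc}=\frac{K_{ab}K_{bc}K_{ca}}{K_{aa}K_{bb}K_{cc}},\qquad
m_I=\frac{\det (K_{ab})_{a,b\in I}}{\prod_{a\in I}K_{aa}},
$$

$$
S_{abc}=X_{abc}+X_{acb},\qquad Y_{abc}=X_{abc}-X_{acb}.
$$

The function $S$ is symmetric and $Y$ is alternating. From (3.3),

$$
m_{ab}=1-P_{ab}=E(a,b)^2\,\frac{\tau(T+a+b)\tau(T)}{\tau(T+a)\tau(T+b)},\qquad
m_{abc}(T)=m_{ab}(T+c)\,m_{ac}(T)\,m_{bc}(T). \tag{3.4}
$$

### 3.2 The two-periodic limit

Let $\mathcal T$ depend on $\hbar$, and choose $T_\hbar$ with even $|{\bf n}|$ and $\hbar T_\hbar\to{\bf T}$. For fixed points $c_1,\dots,c_j\in U$, call $T=T_\hbar+c_1+\dots+c_j$ even or odd according to the parity of $j$.

**Definition 3.1.** The family has a *two-periodic limit* at ${\bf T}$, with data $F$ and $\ell\in\mathbb C^*$, if for every such $T$ one has $\tau(T)\ne0$ for small $\hbar$ and the following hold as $\hbar\to0$.

1. $m_{ab}(T)\to x_{ab}/\ell$ for even $T$, and $m_{ab}(T)\to\ell x_{ab}$ for odd $T$.
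2. $X_{abc}(T)$ tends to a holomorphic function on $U^3$ that depends only on the parity of $T$.

By (3.4), condition 1 is what (1.2) gives on Taylor expansion. Condition 2 is the same requirement on the kernel: it holds whenever $K_T\simeq K_\pm+o(1)$ with $K_\pm$ holomorphic and nonzero on the diagonal. Put $L=\ell+\ell^{-1}$.

**Lemma 3.1.** *There are holomorphic alternating functions $y,\tilde y$ on $U^3$ with*

$$
y_{abc}^2=\tilde y_{abc}^{\,2}=x_{abc}(L-\kappa_{abc}) \tag{3.5}
$$

*such that, for even $T$,*

$$
P_{ab}\to1-\frac{x_{ab}}\ell,\qquad S_{abc}\to2-\frac{\phi_{abc}}\ell,\qquad Y_{abc}\to\frac{2y_{abc}}\ell . \tag{3.6}
$$

*For odd $T$, replace $(\ell,y)$ by $(\ell^{-1},\tilde y)$.*

*Proof.* For even $T$, (3.4) gives $m_{abc}\to x_{abc}/\ell$. The expansion $m_{abc}=1-P_{ab}-P_{bc}-P_{ac}+S_{abc}$ then gives the limit of $S$. Define $y$ by (3.6). Since $Y_{abc}^2=S_{abc}^2-4P_{ab}P_{bc}P_{ac}$, formula (3.5) is (2.2) at $\lambda=\ell$. The odd case is the same, and $L$ is invariant under $\ell\to\ell^{-1}$. ∎

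**Lemma 3.2.** *Restrict $K_T$, with $T$ even, to four distinct points. The invariants of the inverse matrix have the limits (3.6) with $y$ replaced by $-\tilde y$. The analogous statement holds for odd $T$.*

*Proof.* The $abc$ block of the inverse is the inverse of the Schur complement with respect to the fourth point $d$. By (3.3), it is equivalent to $\operatorname{adj}M$, where $M\simeq K_{T+d}$ is a $3\times3$ matrix with unit diagonal.

For any $3\times3$ matrix,

$$
M_{12}M_{23}M_{31}-M_{13}M_{32}M_{21}=M_{12}(\operatorname{adj}M)_{21}-M_{21}(\operatorname{adj}M)_{12}.
$$

Since $\operatorname{adj}\operatorname{adj}M=(\det M)M$, passing to $\operatorname{adj}M$ multiplies this expression by $-\det M$.

Let primes denote the invariants of $M$. The invariants $m_{ab}$, $m_{abc}$, $Y_{abc}$ of $\operatorname{adj}M$ are then

$$
\frac{m'_{abc}}{m'_{ac}m'_{bc}},\qquad
\frac{(m'_{abc})^2}{m'_{ab}m'_{bc}m'_{ac}},\qquad
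-\frac{m'_{abc}Y'_{abc}}{m'_{ab}m'_{bc}m'_{ac}} .
$$

Here $m'_{ab}\to\ell x_{ab}$, $m'_{abc}\to\ell x_{abc}$ and $Y'\to2\ell\tilde y$. So the three limits are $x_{ab}/\ell$, $x_{abc}/\ell$ and $-2\tilde y_{abc}/\ell$. ∎

## 4 The dynamical curve

### 4.1 Two four-point identities

Restrict $K_T$ to four distinct points and scale it to unit diagonal. Put

$$[abcd]=K_{ab}K_{bc}K_{cd}K_{da}-K_{ad}K_{dc}K_{cb}K_{ba}.$$

The product $K_{ab}K_{bd}K_{dc}K_{ca}$ equals $X_{abd}X_{adc}$ after multiplication by $P_{ad}$. It equals $X_{abc}X_{bdc}$ after multiplication by $P_{bc}$. Subtracting the reversed cycles, we get

$$
2P_{ad}[abdc]=S_{abd}Y_{adc}+S_{adc}Y_{abd},\qquad
2P_{bc}[abdc]=S_{bdc}Y_{abc}+S_{abc}Y_{bdc}. \tag{4.1}
$$

**Lemma 4.1.** *Let $P,S$ denote the limits at either parity. Every linear combination $\eta$ of $y$ and $\tilde y$ satisfies*

$$
P_{bc}\,(S_{abd}\,\eta_{adc}+S_{adc}\,\eta_{abd})=P_{ad}\,(S_{bdc}\,\eta_{abc}+S_{abc}\,\eta_{bdc}). \tag{4.2}
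$$

*Proof.* Eliminate $[abdc]$ from (4.1). Apply the result to $K_T$ and to its inverse, and use Lemmas 3.1 and 3.2. ∎

**Lemma 4.2.** *The following identity holds, as does the one obtained from it by $\ell\to\ell^{-1}$, $y\leftrightarrow\tilde y$:*

$$
\begin{aligned}
&(\ell-x_{ad})\bigl(y_{abc}-y_{dbc}-x_{bd}x_{cd}\,\tilde y_{abc}+x_{ab}x_{ac}\,\tilde y_{dbc}\bigr)\\
&\qquad=y_{adc}\bigl[\ell(1+x_{ab}x_{bd})-x_{ab}-x_{bd}\bigr]+y_{abd}\bigl[\ell(1+x_{ac}x_{cd})-x_{ac}-x_{cd}\bigr].
\end{aligned} \tag{4.3}
$$

*Proof.* Let $Y^d_{abc}$ be the difference of the two cyclic products of the matrix $K_{ij}-K_{id}K_{dj}$, taken without dividing by the diagonal entries. Multiplying out gives

$$
Y^d_{abc}=Y_{abc}-[adbc]-[abdc]-[abcd]+P_{bd}Y_{adc}+P_{cd}Y_{abd}+P_{ad}Y_{dbc}.
$$

Interchange $a$ and $d$ and subtract. Since $[dabc]=[abcd]$, $[dbca]=[adbc]$ and $[dbac]=-[abdc]$, we obtain

$$
Y^d_{abc}-Y^a_{dbc}=(1-P_{ad})(Y_{abc}-Y_{dbc})-2[abdc]+(P_{ab}+P_{bd})Y_{adc}+(P_{ac}+P_{cd})Y_{abd}.
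$$

Multiply by $P_{ad}$ and use the first relation in (4.1):

$$
\begin{aligned}
&P_{ad}\bigl[(1-P_{ad})(Y_{abc}-Y_{dbc})-Y^d_{abc}+Y^a_{dbc}\bigr]\\
&\qquad=\bigl[S_{abd}-P_{ad}(P_{ab}+P_{bd})\bigr]Y_{adc}+\bigl[S_{adc}-P_{ad}(P_{ac}+P_{cd})\bigr]Y_{abd}.
\end{aligned}
$$

For even $T$, (3.3) and (3.6) give

$$
Y^d_{abc}=m_{ad}m_{bd}m_{cd}\,Y_{abc}(T+d)\to\frac{2x_{ad}x_{bd}x_{cd}\,\tilde y_{abc}}{\ell^2},
$$

$$
S_{abd}-P_{ad}(P_{ab}+P_{bd})\to\frac{x_{ad}}{\ell^2}\bigl[\ell(1+x_{ab}x_{bd})-x_{ab}-x_{bd}\bigr].
$$

Cancelling the common factor $2x_{ad}/\ell^3$ gives (4.3). Odd $T$ gives the second identity. ∎

### 4.2 Separation of variables

By (3.5) and holomorphy, $\tilde y=\pm y$ on each product $U_\alpha\times U_\beta\times U_\gamma$. The sign could depend on the type $\alpha\beta\gamma$. Call a product of four discs *coherent* if one sign $\varepsilon$ gives $\tilde y=\varepsilon y$ on all four of its triples.

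**Lemma 4.3.** *Let $\ell^2\ne1$, and let $(a,b,c,d)$ range over a coherent product on which $x_{ad}$ is not constant. Then $\kappa_{abd}=\kappa_{acd}$.*

*Proof.* Substitute $\tilde y=\varepsilon y$ in (4.3). The interchange $y\leftrightarrow\tilde y$ now only multiplies the identity by $\varepsilon$. So (4.3) remains true when its explicit parameter $\ell$ is replaced by $\ell^{-1}$.

Both sides are of degree at most one in this parameter, and $\ell\ne\ell^{-1}$. Hence the identity holds for every value of the parameter. At the value $x_{ad}$ it becomes

$$
y_{adc}\,(2x_{ad}-\phi_{abd})+y_{abd}\,(2x_{ad}-\phi_{adc})=0 .
$$

Move one term to the right and square. Use (3.5), and (2.2) at $\lambda=x_{ad}$. With $\chi=x_{ad}+x_{ad}^{-1}$ this gives

$$
(L-\kappa_{acd})(\chi-\kappa_{abd})=(L-\kappa_{abd})(\chi-\kappa_{acd}).
$$

Equivalently, $(L-\chi)(\kappa_{acd}-\kappa_{abd})=0$. The first factor is not identically zero. ∎

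### 4.3 Proof of Theorem 1.1

We show that $\kappa_{abc}$ is constant. Note first that $x_{ab}$ cannot equal both $\ell$ and $\ell^{-1}$. So, for any given pair of discs, $P\not\equiv0$ on their product for at least one parity.

*Step 1: two of the points lie in one disc.* Let $a,b,d\in U_\alpha$ and $c\in U_\beta$. We claim that this product is coherent. This is clear if $\beta=\alpha$.

Otherwise, let $\varepsilon$ be a sign for the type $\alpha\alpha\beta$ and put $\eta=y-\varepsilon\tilde y$. Then $\eta$ vanishes on the three triples containing $c$, and (4.2) reduces to

$$P_{bc}\,S_{adc}\,\eta_{abd}=0.$$

Choose the parity for which $P\not\equiv0$ on $U_\alpha\times U_\beta$. Since $S_{aac}=2P_{ac}$, also $S_{adc}\not\equiv0$. Hence $\eta_{abd}=0$, which proves the claim.

Lemma 4.3 now gives $\kappa_{abd}=\kappa_{acd}$ for all $c\in U$. In particular, the symmetric function $\kappa_{abd}$ on $U_\alpha^3$ is independent of one argument, so it is constant. Lemma 2.1 applies and gives a common value $\kappa$ for all triples with two points in one disc.

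*Step 2: three different discs.* Let $\alpha,\beta,\gamma$ be distinct. If $x$ is constant on all three pairs of discs, it equals $\kappa/2=\pm1$ on each. Then (2.1) gives $\kappa_{abc}=\kappa$.

Otherwise we may assume that $x$ is not constant on $U_\alpha\times U_\beta$. Take $a,d\in U_\alpha$, $b\in U_\beta$, $c\in U_\gamma$. We claim that this product is coherent.

If $\kappa=L$, then $y_{abd}=y_{adc}=0$ by (3.5). The other two triples have the same type, so the claim holds.

Let $\kappa\ne L$. By (3.5), $y\not\equiv0$ on the types $\alpha\alpha\alpha$, $\alpha\alpha\beta$, $\alpha\alpha\gamma$. By Step 1 these types share one sign $\varepsilon$. Suppose that the type $\alpha\beta\gamma$ has the sign $-\varepsilon$. Apply (4.2) to $\eta=y+\varepsilon\tilde y$, at a parity for which $P_{bc}\not\equiv0$. This gives

$$S_{abd}\,y_{adc}=-S_{adc}\,y_{abd}.$$

Square this, use (3.5), divide by $(L-\kappa)x_{ad}$, and set $d=a$. The result is

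$$P_{ab}^2/x_{ab}^2=P_{ac}^2/x_{ac}^2.$$

Since $P_{ab}/x_{ab}=x_{ab}^{-1}-\ell^{\mp1}$, the function $x_{ab}$ does not depend on $b$. This contradicts Lemma 2.1 and proves the claim.

Now apply Lemma 4.3 with $(a,b)$ as the distinguished pair. It gives $\kappa_{abc}=\kappa_{abd}=\kappa$. Proposition 2.1 completes the proof. ∎

**Remark 4.1.** The theorem is a statement at one value of ${\bf T}$. Suppose that $F$ is analytic in a connected domain and that the hypothesis holds on an open subset. There are finitely many choices of the signs of $g$, so one of them works on an open set. By analytic continuation, $F$ then solves dDKP on the whole domain.

## 5 Type C and the case $\ell^2=1$

### 5.1 Type C

For $N=1$, the C-Toda constraint of [6, Section 2.2] reads, in the standard notation,

$$\tau_n({\bf t}+[z^{-1}],-{\bf t})=\tau_n({\bf t},-{\bf t}-[z^{-1}]).$$

This says that $K_T(a,\infty)=K_T(\infty,a)$ for all $T$. Write (3.3) with shift point $b$ for the pairs $(a,\infty)$ and $(\infty,a)$. Comparing the two equations gives $K_T(a,b)=K_T(b,a)$. So C-Toda tau-functions have symmetric kernels.

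*Proof of Theorem 1.2.* For a symmetric kernel $Y=0$ and $X=S/2$. Thus condition 2 of Definition 3.1 follows from condition 1. By (3.5), $\kappa_{abc}=\ell+\ell^{-1}$ for all triples, and Proposition 2.1 applies. ∎

**Remark 5.1.** For $N=1$, let $V_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ be the Toda field. Condition 1 gives $k^2=\lim V_n/V_{n+1}$ for even $n$. In type C the modulus can therefore be read from two neighbouring sites of the dispersive lattice. The rational limit of [7, 8] is the case $k=1$.

### 5.2 Proof of Theorem 1.3

Now $P$ and $S$ have the same limits at both parities, and $\tilde y=\pm y$. Put $o=\infty$ and shrink the disc so that the limit of $X$ has no zeros.

The kernel $X_{abo}/X_{bbo}$ is equivalent to $K_T$ and has unit diagonal. For even $T$ it converges to a kernel $H(a,b)$ without zeros. The same expression shows that the function $X$ determines a kernel without zeros up to equivalence.

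*The case $\tilde y=y$.* By (3.3), the Schur complement of $H$ at a fixed point $c$ has the same function $X$ as $H$. Hence

$$H_{ab}-H_{ac}H_{cb}=r_aH_{ab}s_b,$$

so $H\simeq(1-r_as_b)^{-1}$. Computing $m_{ab}=\ell x_{ab}$ for this kernel gives (1.4).

*The case $\tilde y=-y$.* Restrict $H$ to four distinct points. By Lemma 3.2, $H$ and $H^{-1}$ have the same invariants, so $H^{-1}=DHD'$ with diagonal matrices $D,D'$.

The diagonal matrix $(HD)^2=D'^{-1}D$ commutes with $HD$, which has no zero entries. It is therefore scalar. Thus $D_c^2$ is proportional to $(H^{-1})_{cc}$, and hence to $x_{abd}$, with a factor common to the four points.

Multiply the equation $(HDH)_{ab}=0$ by $H_{ba}$ and antisymmetrize in $a,b$. This gives

$$D_cY_{abc}+D_dY_{abd}=0.$$

Hence $y_{abc}^2/x_{abc}=y_{abd}^2/x_{abd}$. By (3.5), $\kappa_{abc}$ is constant, and Proposition 2.1 applies. ∎

## 6 Examples

### 6.1 Every smooth curve occurs with every $\ell$

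Fix data $u_\alpha,\omega$ as in (1.3), and let $F$ be the quadratic form with this Hessian. Put $w(a)=u_\alpha(z_a)$ and $w(\bar a)=w(a)+\omega/2$. Define a linear form $\mathcal A$ and a quadratic form $Q$ in the $2N$ sets of variables by

$$
\nabla(p)\mathcal A=w(p),\qquad E(p,p')\,e^{\nabla(p)\nabla(p')Q}=\theta_1\bigl(w(p)-w(p')\bigr).
$$

Then $\mathcal T=e^{Q}\,\theta_1(\zeta+\mathcal A)$ is the classical genus one solution [15]. Equation (3.1) for it is the Weierstrass three-term identity.

On the antidiagonal $\mathcal A=-|{\bf n}|\omega/2$. With $u=w(a)-w(b)$, the kernels at even and odd sites are equivalent to

$$
K_+=\frac{\theta_4(\zeta+u)}{\theta_4(u)},\qquad K_-=\frac{\theta_1(\zeta+u)}{\theta_4(u)} . \tag{6.1}
$$

We use the standard identities

$$
\begin{aligned}
\theta_4^2(0)\,\theta_4(\zeta+u)\theta_4(\zeta-u)&=\theta_4^2(\zeta)\theta_4^2(u)-\theta_1^2(\zeta)\theta_1^2(u),\\
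\theta_4^2(0)\,\theta_1(\zeta+u)\theta_1(\zeta-u)&=\theta_1^2(\zeta)\theta_4^2(u)-\theta_4^2(\zeta)\theta_1^2(u).
\end{aligned}
$$

They give $m_{ab}=\ell^{\mp1}x_{ab}$ with $\ell=\theta_4^2(\zeta)/\theta_1^2(\zeta)$. So Definition 3.1 holds exactly, for every $N$, and $\ell$ takes every nonzero value.

At $\zeta=1/2$ the kernels (6.1) are symmetric and $\ell=k^{-1}$. By (3.3), the diagonal factor that symmetrizes $K_T$ is independent of $T$. It is removed by multiplying $\mathcal T$ by the exponential of a linear form. This gives elliptic examples for Theorem 1.2.

### 6.2 Moving curves

Let $N=1$, and let $\mathcal T$ come from a skew-symmetric moment matrix, with Pfaffian tau-function $\tilde\tau$. By [10, Theorem 2.2], at even sites

$$K_T(a,b)=E(a,b)\,\frac{\tilde\tau(T+a+b)}{\tilde\tau(T)}.$$

Suppose that $\tilde\tau$ has a dispersionless limit $F$ whose curve is smooth and may depend on the times. Then $K_T\simeq g+o(1)$.

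Fix two points $c\ne d$ and shrink the disc to exclude them. Consider the Toda tau-function $\mathcal T(\,\cdot\,+[c]-[\bar d])$. By (3.1), its kernel at even sites is equivalent to one that tends to

$$g(a,b)-\frac{g(a,d)\,g(c,b)}{g(c,d)}.$$

The same shift, applied to the solution of Section 6.1 with $\zeta=0$ at an odd site, identifies this kernel with $K_+$ for $\zeta=w(c)-w(d)$. At odd sites the limit is a Schur complement of $K_+$, which is equivalent to $K_-$.

We obtain a two-periodic limit with the same $F$ and with $\ell=g(c,d)^{-2}$. So every such Pfaffian limit deforms to limits with finite nonzero $\ell$.

### 6.3 The condition $\ell^2\ne1$ is needed

Take $N=1$ and $\mathcal T=e^Q$, where

$$E(p,p')\,e^{\nabla(p)\nabla(p')Q}=w(p)-w(p').$$

Let $w(a)=e^{v_a}$ and $w(\bar a)=q^{-1}e^{v_a}$, with $v_a=z_a^{-1}$ small and $q\ne0,\pm1$. Then $\ell=1$, and (1.4) gives

$$
x_{ab}=\frac{2q(1-\cosh v)}{1+q^2-2q\cosh v},\qquad v=v_a-v_b .
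$$

For a dDKP solution, the equation of the curve [1, Section 5.2.2] would make $(\partial_v\log x)^2$ a linear combination of $x$, $1$ and $x^{-1}$. This is impossible, because $x$ has simple poles.

## 7 Conclusion and further problems

The parameter $\ell$ connects the Pfaff case with the usual type A limit inside one hierarchy.

| Case | Equations for $F$ | Reference |
|---|---|---|
| Pfaffian tau-function, $\ell=0$ | dDKP | [1–4] |
| any Toda tau-function, $\ell\ne0,\pm1$ | dDKP | Theorem 1.1 |
| type C, any $\ell\neq0$ | dDKP with $k=\ell$ | Theorem 1.2 |
| $\ell^2=1$, $N=1$ | dDKP or the rational limit | Theorem 1.3 |

This answers the interpolation question of [1] at the level of tau-functions, and the type C question for the C-Toda hierarchy. The equations for $F$ are not deformed along the way: they are those of dDKP until $\ell$ reaches $\pm1$.

Several problems remain open.

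- The CKP hierarchy itself, which has no discrete variable, is not covered.
- The case $\ell^2=1$ is classified only for $N=1$, and longer periods are not considered.
- For $N\ge2$ and for type C, the elliptic examples above have a constant curve. We have not constructed tau-functions with a moving curve in these cases.
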